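\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\bu}{\bullet}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hil}{\mathsf{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newtheorem*{thmnn}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{lemAone}{Lemma A.1}
\newtheorem*{lemAtwo}{Lemma A.2}
\numberwithin{equation}{section}

\begin{document}

\title[Products in the cohomology of unitary quantum groups]{Cup products and higher products in the cohomology of universal unitary quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Hochschild cohomology with trivial coefficients of every universal unitary quantum group $U_Q^+$ as a ring and as an $A_\infty$-algebra. The algebra of cochains is formal precisely when no eigenvalue of $Q$ has multiplicity greater than two. We also decide formality for all universal cosovereign Hopf algebras. Moreover, for every $Q$ each second cohomology class is a single cup product of Hilbert space valued $1$-cocycles; the proof answers a question of Das, Franz, Kula and Skalski.
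\end{abstract}

\maketitle

\section{Introduction}

The cohomology of free orthogonal quantum groups was computed by Collins, H\"artel and Thom (\cite{CHT}) and by Bichon (\cite{Bi13}). For the universal unitary quantum groups $U_Q^+$ of Van Daele and Wang (\cite{VW}) the first results concerned the cohomological dimension (\cite{Bi18}) and the second cohomology group, which contains the obstructions to constructing L\'evy processes from $1$-cocycles. Das, Franz, Kula and Skalski treated $Q=I$ in \cite{DFKS18}, and then proved in \cite{DFKS23} that
\[H^2(U_Q^+)\simeq sl_Q(d)=\{Y\in M_d(\C): YQ=QY,\ \Tr(YQ)=\Tr(YQ^{-1})=0\},\]
unless $Q$ has exactly three distinct eigenvalues and these form a geometric progression. Their classes are cup products of $1$-cocycles with values in Hilbert spaces. In the excluded case they left open whether the equations defining these $1$-cocycles have a non-zero solution (\cite[Remark 4.15]{DFKS23}).

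Baraquin, Franz, Gerhold, Kula and Tobolski (\cite{BFGKT}) later found a finite free resolution of the counit. It gives the dimensions of all the groups $H^m(U_Q^+)$ for all $Q$, and applies more generally to Bichon's universal cosovereign Hopf algebras $H(F)$ with $F$ generic (or, as remarked there, normalisable). Another resolution for $Q=I$ is due to Mang (\cite{Man}). Thus the cohomology is known as a graded vector space. As far as we know its multiplicative structure has not been described, and the dimension count does not show whether the class missed in \cite{DFKS23} comes from $1$-cocycles.

Here we settle both matters. We find an explicit finite-dimensional model of the whole differential graded algebra of cochains, which records the cup product and all the higher (Massey) products. The missing $1$-cocycles are obtained from a Fredholm index. In the statement below $H^1(U_Q^+)$ is identified with the commutant $M_{d_1}\oplus\dots\oplus M_{d_n}$ of $Q$, and $X^\circ$ is obtained from a matrix $X$ in the commutant by replacing each block with its traceless part.

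\begin{thmnn}
Let $d\geq 2$ and let $Q\in M_d(\C)$ be any strictly positive matrix, with eigenspaces of dimensions $(d_1,\dots,d_n)$.
\begin{itemize}
\item[(i)] We have $H^2(U_Q^+)\simeq sl_Q(d)$, and every class is represented by a single cup product $a\ot b\mapsto\langle\eta_1(a^*),\eta_2(b)\rangle$ of $1$-cocycles with values in a Hilbert space representation. The classes for which one can take $\eta_1=\eta_2$ are exactly the hermitian matrices.
\item[(ii)] The algebra of cochains has a minimal $A_\infty$-model in which, for $X_1,\dots,X_k\in H^1$,
\[m_k(X_1,\dots,X_k)=(-1)^k\big(X_1^\circ\cdots X_k^\circ-X_k^\circ\cdots X_1^\circ\big)^\circ;\]
in particular $X_1\cup X_2=[X_1,X_2]$. If $Q$ is scalar, then $H^3=\C$ and $X\cup Y=Y\cup X=\Tr(XY)$ for $X\in H^1$, $Y\in H^2$. All other operations on classes of positive degree vanish.
\item[(iii)] The algebra of cochains is formal if and only if $d_i\leq2$ for all $i$.
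\end{itemize}
More generally, for every $F\in GL_d(\C)$ the algebra of cochains of $H(F)$ is formal if and only if each eigenvalue of $F$ has geometric multiplicity one or algebraic multiplicity two.
\end{thmnn}

The paper is arranged in the following way. Section 2 fixes the notation and collects what we need about $A_\infty$-algebras. Section 3 deals with the defect map and proves (i). In Section 4 we construct the model for arbitrary $F$ and deduce (ii). Section 5 is devoted to formality. Two combinatorial lemmas are proved in the appendix.

\section{Preliminaries}

All algebras are complex, $d\geq2$, and inner products are linear on the right. For square matrices $x,y$ with entries in an algebra we put
\[x\bu y=(y^tx^t)^t,\qquad\text{that is}\quad (x\bu y)_{jk}=\sum_p y_{pk}x_{jp}.\]
This product is associative, agrees with the usual one if one factor has complex entries, and satisfies $\Tr(x\bu y)=\Tr(yx)$. The inverse of $x$ for this product is denoted by $x^\sharp$. Given $F\in GL_d(\C)$ we write $y^F=F^{-1}yF$. Then
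\begin{equation}\label{tr}
\Tr(Fxy)=\Tr\big(F(y^F\bu x)\big),\qquad \Tr(F^{-1}yx)=\Tr\big(F^{-1}(x\bu y^F)\big).
\end{equation}

Let $Z_F\subset M_d(\C)$ be the commutant of $F$. Its annihilator for the trace form is $N_F=\{FXF^{-1}-X: X\in M_d(\C)\}$. Put
\[sl_F(d)=\{Y\in M_d(\C):\Tr(FY)=\Tr(F^{-1}Y)=0\}/N_F .\]
This space has dimension $\dim Z_F-\kappa$, where $\kappa=1$ if $F^2$ is scalar and $\kappa=2$ otherwise. For diagonal $F$ we have $M_d(\C)=Z_F\oplus N_F$ and we choose representatives in $Z_F$, in agreement with the introduction.

\subsection*{Universal unitary quantum groups and universal cosovereign Hopf algebras}
Let $A(F)$ be the unital algebra generated by the entries of two $d\times d$ matrices $u,v$ with the relations
\[uv=vu=I=u\bu v^F=v^F\bu u,\]
equipped with the character $\e(u)=\e(v)=I$. It is the algebra $H(F^{-t})$ of \cite{Bi01}. Up to isomorphism it does not change when $F$ is rescaled or conjugated.

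A strictly positive matrix $Q$ will always be taken diagonal, with diagonal entries $Q_1,\dots,Q_d$. With the involution $u^*=v$, the algebra $A(Q)$ is the $^*$-algebra $A_u(Q)$ of $U_Q^+$. Its relations say that $u$ and $Q^{-1/2}u^tQ^{1/2}$ are unitary. Exchanging these two matrices defines a $^*$-automorphism $\vartheta$ which preserves $\e$.

For any matrix $u$ which is invertible for both products put
\[r(u)=u^{-1}-Fu^\sharp F^{-1}.\]
Unital homomorphisms defined on $A(F)$ correspond to such matrices with $r(u)=0$. Whether or not $r(u)$ vanishes, \eqref{tr} gives
\begin{equation}\label{syz}
\Tr\big(Fu\,r(u)\big)=0=\Tr\big(F^{-1}r(u)\,u\big).
\end{equation}

\subsection*{The algebra of cochains}
Let $A$ be a unital algebra with a character $\e$, and let $K=\ker\e$. The normalised $m$-cochains are the linear functionals on $K^{\ot m}$; we evaluate them on $A^{\ot m}$ by replacing each argument $a$ with $a-\e(a)1$. The coboundary is
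\[\partial c(a_1\ot\dots\ot a_{m+1})=\sum_{i=1}^m(-1)^ic(a_1\ot\dots\ot a_ia_{i+1}\ot\dots\ot a_{m+1}),\]
and the cup product is the tensor product of functionals. In degree $0$ there are only multiples of the unit, which we omit. Thus $C(A)$ denotes the differential graded (dg) algebra of cochains of positive degree. Its cohomology groups are written $H^m(A)$, or $H^m(U_Q^+)$ for $A=A_u(Q)$. The map $\eta\mapsto\eta(u)$ identifies $H^1(A(F))$ with $Z_F$, because $r(I+X\theta)=(FXF^{-1}-X)\theta$ when $\theta^2=0$.

We shall use the cobar--bar construction $\cR$ of $A$. It is the free algebra on multilinear symbols $[a_1|\dots|a_m]$ of degree $m-1$, where $a_i\in K$, with the differential
\[\delta[a_1|\dots|a_m]=\sum_{i=1}^{m-1}(-1)^i\big([a_1|\dots|a_ia_{i+1}|\dots|a_m]-[a_1|\dots|a_i][a_{i+1}|\dots|a_m]\big).\]
It has no homology in positive degrees (\cite[Section 2.3]{LV}). Its completion with respect to word length is denoted by $\hat\cR$.

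\subsection*{$A_\infty$-algebras}
An $A_\infty$-algebra is a graded space $E=\bigoplus_{m\geq1}E^m$ with maps $m_k:E^{\ot k}\to E$ of degree $2-k$, for $k\geq1$, such that
\[\sum_{i,j}(-1)^{|e_1|+\dots+|e_i|-i}\,m_{k-j+1}\big(e_1,\dots,e_i,m_j(e_{i+1},\dots,e_{i+j}),\dots,e_k\big)=0.\]
It is \emph{minimal} if $m_1=0$. We regard $C(A)$ as an $A_\infty$-algebra with $m_1=\partial$, $m_2(c,c')=(-1)^{|c|-1}c\cup c'$ and no other operations. A morphism $(f_k)_{k\geq1}$ induces a homomorphism of cohomology rings through $f_1$, and is a \emph{quasi-isomorphism} if this homomorphism is bijective. The following facts are standard (\cite[Section 3]{Kel}, \cite[Section 11.4]{LV}).
\begin{itemize}
\item For each quasi-isomorphism there is one in the opposite direction which induces the inverse map in cohomology.
\item Each $A_\infty$-algebra is quasi-isomorphic to a minimal one, unique up to isomorphism and called its \emph{minimal model}.
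\item A dg algebra is \emph{formal}, i.e.\ joined to its cohomology ring by a chain of quasi-isomorphisms of dg algebras, if and only if it has a minimal model with $m_k=0$ for $k\neq2$.
\end{itemize}

For finite-dimensional $E$ we work with the dual picture. Let $\Omega(E)$ be the algebra of noncommutative power series on $E^*$, with $(E^m)^*$ placed in degree $m-1$. The transposes of the $m_k$ define a continuous graded derivation $\delta$ of degree $-1$, and the identities above say that $\delta^2=0$. Morphisms $E'\to E$ are the transposes of continuous dg homomorphisms $\Omega(E)\to\Omega(E')$ sending generators to series without constant term. In the same way such a homomorphism $\Omega(E)\to\hat\cR$ transposes to a morphism $C(A)\to E$.

Any homogeneous series without constant terms whose linear parts form a basis of $E^*$ can serve as new generators of $\Omega(E)$. Suppose that a system of generators consists of some pairs $w,\delta w$ and of further elements which generate a dg subalgebra $\Omega(E'')$. Then the inclusion of this subalgebra transposes to a quasi-isomorphism $E\to E''$. We say that the pairs have been \emph{cancelled}.

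Finally let $\Lambda(E)=\Omega(E)_0/\delta\Omega(E)_1$. This is a complete local algebra, whose maximal ideal $\mathfrak m$ satisfies $\mathfrak m/\mathfrak m^2=H^1(E)^*$. A quasi-isomorphism between finite-dimensional $A_\infty$-algebras induces an isomorphism of the algebras $\Lambda$. Indeed, it and its quasi-inverse induce surjections in both directions, and all the quotients $\Lambda/\mathfrak m^k$ are finite-dimensional.

\section{One-cocycles and the second cohomology group for $U_Q^+$}

\subsection*{The defect map}
For a normalised $2$-cocycle $c$ on $A(F)$ define complex matrices by
\[a(c)_{jk}=\sum_pc(v_{jp}\ot u_{pk}),\qquad b(c)_{jk}=\sum_pc(v^F_{pk}\ot u_{jp}),\qquad D(c)=Fb(c)F^{-1}-a(c),\]
and let $\Delta(c)=D(c)+N_F$. For $F=Q$ this is the defect map of \cite{DFKS23} with the opposite sign, and the next lemma is contained in Proposition 4.2 and Theorem 4.5 of that paper.

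\begin{lemma}\label{defect}
For every $F$, the map $\Delta$ induces an injection $H^2(A(F))\to sl_F(d)$.
\end{lemma}

\begin{proof}
Consider the square-zero extension $A(F)\oplus\C\theta$ with the product $a\cdot b=ab+c(a\ot b)\theta$ and $a\theta=\theta a=\e(a)\theta$. In this algebra $u^{-1}=v-a(c)\theta$ and $u^\sharp=v^F-b(c)\theta$. Hence
\[r(u+X\theta)=\big(D(c)+FXF^{-1}-X\big)\theta,\qquad X\in M_d(\C).\]
By \eqref{syz} we have $\Delta(c)\in sl_F(d)$. The cocycle $c$ is a coboundary exactly when the extension splits. This happens exactly when $r(u+X\theta)=0$ for some $X$, that is, when $\Delta(c)=0$.
\end{proof}

Let now $\pi$ be a unital $^*$-representation of $A_u(Q)$ on a Hilbert space $\Hil$, and let $R=\pi(u)$. A $1$-cocycle is a linear map $\eta:A_u(Q)\to\Hil$ with $\eta(ab)=\pi(a)\eta(b)+\eta(a)\e(b)$. By \cite[Lemma 3.1]{DFKS23}, the map $\eta\mapsto V=\eta(u)$ is a bijection onto the set of $V\in M_d(\Hil)$ satisfying
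\begin{equation}\label{coc}
(R^*V)^t=\bar RQ^{-1}V^tQ,\qquad\text{where }\bar R_{jk}=R_{jk}^*.
\end{equation}
The cocycle is \emph{purely non-Gaussian} if $\pi$ does not contain $\e$. Two cocycles for the same $\pi$ give the $2$-cocycle $c_{\eta_1,\eta_2}(a\ot b)=\langle\eta_1(a^*),\eta_2(b)\rangle$. We abbreviate $\Delta(c_{\eta,\eta})$ to $\Delta_\eta$. Its entries vanish for $Q_j\neq Q_k$, and
\begin{equation}\label{Deta}
(\Delta_\eta)_{jk}=\sum_p\Big(\frac{Q_k}{Q_p}\langle V_{kp},V_{jp}\rangle-\langle V_{pj},V_{pk}\rangle\Big)\qquad\text{for }Q_j=Q_k.
\end{equation}
In particular $\Delta_\eta$ is hermitian.

\subsection*{Cocycles obtained from an index}
The representation and the linear system in the next proof are those of \cite{DFKS23}. We solve the system by an index argument, which does not depend on the position of the middle eigenvalue.

\begin{prop}\label{index}
Let $i,l,j$ be indices with $Q_i>Q_l>Q_j$. There are purely non-Gaussian cocycles $\eta,\eta'$ such that $\Delta_{\eta'}=-\Delta_\eta$, and $\Delta_\eta$ is a diagonal matrix with non-zero entries exactly in the positions $i,l,j$.
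\end{prop}

\begin{proof}
Put $q=(Q_j/Q_i)^{1/2}$. On $\ell^2(\N_0)$ let $\alpha e_k=\sqrt{1-q^{2k}}\,e_{k-1}$ and $\gamma e_k=q^ke_k$; this is the standard representation of $SU_q(2)$. Let $R$ be equal to
\[U=\begin{pmatrix}\alpha&-q\gamma\\ \gamma&\alpha^*\end{pmatrix}\]
in the coordinates $(i,j)$, and to the identity in the others. Then $R$ defines a representation of $A_u(Q)$. It does not contain $\e$, as $\gamma$ is injective.

We look for $V$ whose only non-zero entries are $V_{il}=\xi_1$ and $V_{jl}=\xi_2$. Equation \eqref{coc} then reads
\begin{equation}\label{system}
\begin{pmatrix}\alpha^*-Q_i/Q_l&\gamma\\ -q\gamma&\alpha-Q_j/Q_l\end{pmatrix}\begin{pmatrix}\xi_1\\ \xi_2\end{pmatrix}=0 .
\end{equation}
Let $S$ be the unilateral shift. Both $\gamma$ and $\alpha^*-S$ are compact, so the operator in \eqref{system} is a compact perturbation of
\[(S-Q_i/Q_l)\oplus(S^*-Q_j/Q_l).\]
The first summand is invertible since $Q_i/Q_l>1$. The second is Fredholm of index $1$ since $Q_j/Q_l<1$. Thus the operator in \eqref{system} has index $1$, and there is a non-zero solution. By injectivity of $\gamma$, both $\xi_1$ and $\xi_2$ are non-zero. Formula \eqref{Deta} shows that $\Delta_\eta$ is diagonal, with the entries
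\[\frac{Q_i}{Q_l}\|\xi_1\|^2,\qquad-\|\xi_1\|^2-\|\xi_2\|^2,\qquad\frac{Q_j}{Q_l}\|\xi_2\|^2\]
in the positions $i,l,j$ and zeros elsewhere.

The cocycle $\eta'=\eta\circ\vartheta$ has the non-zero entries $V'_{li}=(Q_i/Q_l)^{1/2}\xi_1$ and $V'_{lj}=(Q_j/Q_l)^{1/2}\xi_2$. By \eqref{Deta}, $\Delta_{\eta'}=-\Delta_\eta$.
\end{proof}

For $Q=\operatorname{diag}(1,q,q^2)$, eliminating $\xi_2$ from \eqref{system} gives the first system of \cite[Remark 4.15]{DFKS23}. That system therefore does have a non-zero solution.

\begin{thm}\label{thm:cup}
Let $Q$ be any strictly positive matrix. Every hermitian element of $sl_Q(d)$ equals $\Delta_\eta$ for a purely non-Gaussian cocycle $\eta$. Consequently $\Delta:H^2(U_Q^+)\to sl_Q(d)$ is an isomorphism, and every class has a representative of the form $c_{\eta_1,\eta_2}$.
\end{thm}

\begin{proof}
Taking direct sums and multiples of cocycles, we see that the matrices $\Delta_\eta$ with $\eta$ purely non-Gaussian form a convex cone.

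For the character $u\mapsto-I$, every $V\in Z_Q$ satisfies \eqref{coc}, and then $\Delta_\eta=VV^*-V^*V$. Every traceless hermitian matrix has this form. Indeed, diagonalise it with decreasing eigenvalues, so that their partial sums $s_k$ are non-negative, and take $V=\sum_k\sqrt{s_k}\,e_{k,k+1}$. Hence the cone contains the hermitian part of $\bigoplus_i sl(d_i)$. This finishes the case of scalar $Q$.

Otherwise let $Y\in sl_Q(d)$ be hermitian. Apply Proposition \ref{index} with $Q_i$ the largest eigenvalue, $Q_j$ the smallest, and $Q_l$ running through the remaining ones. We obtain an element $Y'$ of the cone such that $Y-Y'$ has trace zero on each intermediate eigenspace. The conditions $\Tr(Q^{\pm1}(Y-Y'))=0$ force its traces on the two extreme eigenspaces to vanish too. So $Y-Y'$, and with it $Y$, lies in the cone.

Finally an arbitrary element of $sl_Q(d)$ can be written as $\Delta_\eta+\mathrm{i}\Delta_\zeta$, which is the defect of $c_{\eta\oplus\zeta,\,\eta\oplus \mathrm{i}\zeta}$. Lemma \ref{defect} ends the proof.
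\end{proof}

\begin{remark}
A cocycle $\eta$ admits a generating functional exactly when $\Delta_\eta=0$ (see \cite[Section 1.2]{DFKS18}). Hence every hermitian class occurs as an obstruction. In particular the property {\rm(NC)}, that all purely non-Gaussian cocycles admit generating functionals, holds if and only if $sl_Q(d)=0$, that is, $d=2$ and $Q$ is not scalar. (The abstract of \cite{DFKS18} lists {\rm(NC)} for all $Q$ with simple spectrum, but Theorem 2.1 there asserts only the properties {\rm(GC)} and {\rm(LK)}.)
\end{remark}

\section{The algebra of cochains}

\subsection*{A finite-dimensional model}
Let $F\in GL_d(\C)$ be arbitrary. Consider the power series algebra generated by two $d\times d$ matrices $x$ and $\rho$, of degrees $0$ and $1$, and two elements $w_1,w_2$ of degree $2$. Put $u=I+x$ and
\begin{equation}\label{model}
\delta\rho=r(u),\qquad\delta w_1=\Tr(Fu\rho),\qquad\delta w_2=\Tr(F^{-1}\rho u).
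\end{equation}
By \eqref{syz} we have $\delta^2=0$. So this algebra is $\Omega(E_F)$ for an $A_\infty$-algebra $E_F$ with $E_F^1=E_F^2=M_d(\C)$ and $E_F^3=\C^2$. For $X,X_i\in E_F^1$ and $Y\in E_F^2$ its non-zero operations are
\begin{gather*}
m_k(X_1,\dots,X_k)=(-1)^k\big(X_1\cdots X_k-FX_k\cdots X_1F^{-1}\big),\qquad k\geq1,\\
m_1(Y)=\big(\Tr(FY),\Tr(F^{-1}Y)\big),\\
m_2(X,Y)=\big(\Tr(FXY),0\big),\qquad m_2(Y,X)=\big(0,\Tr(F^{-1}YX)\big).
\end{gather*}
In particular $H^1(E_F)=Z_F$, $H^2(E_F)=sl_F(d)$ and $\dim H^3(E_F)=2-\kappa$.

\begin{thm}\label{thm:model}
For every $F\in GL_d(\C)$ there is a quasi-isomorphism $C(A(F))\to E_F$ which induces $\eta\mapsto\eta(u)$ on $H^1$ and $\Delta$ on $H^2$.
\end{thm}

\begin{proof}
We construct a dg homomorphism $\varphi:\Omega(E_F)\to\hat\cR$. Inside square brackets $u,v$ are the generators of $A(F)$, and each argument $a$ stands for $a-\e(a)1$. Put $\uu=I+[u]$, $\vv=I+[v]$ and
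\[h_{jk}=\sum_p[v_{jp}|u_{pk}],\qquad\ell_{jk}=\sum_p[v^F_{pk}|u_{jp}].\]
Then $\delta h=\vv\uu-I$ and $\delta\ell=\uu\bu\vv^F-I$. Similarly there are matrices $h',\ell'$ over $\cR_1$ with $\delta h'=\uu\vv-I$ and $\delta\ell'=\vv^F\bu\uu-I$. The entries of
\begin{equation}\label{cycles}
\uu h-h'\uu\qquad\text{and}\qquad\ell\bu\uu-\uu\bu\ell'
\end{equation}
are cycles in $\cR_1$, hence boundaries.

Over $\hat\cR$ the matrix $\uu$ is invertible for both products. Define
\[\varphi(u)=\uu,\qquad\varphi(\rho)=F(\uu^\sharp\bu\ell)F^{-1}-h\uu^{-1}.\]
Then $\delta\varphi(\rho)=F(\vv^F-\uu^\sharp)F^{-1}-(\vv-\uu^{-1})=r(\uu)$, as required. By \eqref{tr},
\begin{align*}
\Tr\big(F\uu\,\varphi(\rho)\big)&=\Tr\big(F(\uu^\sharp\bu\ell\bu\uu-\uu h\uu^{-1})\big),\\
\Tr\big(F^{-1}\varphi(\rho)\,\uu\big)&=\Tr\big(F^{-1}(\ell-h)\big).
\end{align*}
In view of \eqref{cycles}, the first element differs from $\Tr(F(\ell'-h'))$ by a boundary of $\hat\cR$. Both $\Tr(F(\ell'-h'))$ and $\Tr(F^{-1}(\ell-h))$ lie in the uncompleted algebra $\cR$ and are cycles by \eqref{tr}, so they are boundaries. We can therefore choose $\varphi(w_1)$ and $\varphi(w_2)$ so that $\varphi$ commutes with $\delta$.

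Let $f:C(A(F))\to E_F$ be the transposed morphism. The linear parts of $\varphi(x)$ and $\varphi(\rho)$ are $[u]$ and $F\ell F^{-1}-h$, so $f$ induces the stated maps in degrees $1$ and $2$. By Lemma A.1, the two cohomologies have the same dimension in every degree. (For $F=Q$ this is also \cite[Theorem B]{BFGKT}.) Together with Lemma \ref{defect}, this leaves only degree $3$ in the case $\kappa=1$.

In that case rescale $F$ so that $F^2=I$; then $H^3(E_F)=\C^2/\C(1,1)$. Choose a non-scalar $X\in Z_F$, and then $Y$ with $\Tr(FY)=0\neq\Tr(FXY)$. The product of the classes of $X$ and $Y$ spans $H^3(E_F)$. Since $f$ induces a ring homomorphism which is onto in degrees $1$ and $2$, it is onto, hence bijective, in degree $3$.
\end{proof}

\subsection*{Reduction to blocks and the minimal model for $U_Q^+$}
Write $F=F_1\oplus\dots\oplus F_n$ according to the generalised eigenspaces. The block-diagonal matrices in degrees $1$ and $2$, together with $E_F^3$, form an $A_\infty$-subalgebra $E_F'$. The map $X\mapsto FXF^{-1}-X$ is bijective on each off-diagonal block, so the inclusion $E'_F\subset E_F$ is a quasi-isomorphism. The algebra $\Omega(E'_F)$ is given by \eqref{model} with $u=\bigoplus u_i$ and $\rho=\bigoplus\rho_i$. In each block with $F_i$ scalar we shall use the following generators.

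\begin{lemma}\label{gauge}
Let $u=I+x$ and $\rho$ be $m\times m$ matrices, with $x,\rho$ generators as above and $\delta\rho=u^{-1}-u^\sharp$. Put
\[g=\tfrac1m\Tr u,\qquad y=ug^{-1}-I,\qquad\nu=(g\rho)^\circ,\qquad\sigma=\Tr(u\rho),\qquad z=\Tr(y\nu-\nu y).\]
Then $g-1$, $\sigma$ and the coordinates of the traceless matrices $y,\nu$ can replace $x,\rho$ as generators. Moreover
\[\delta\nu=\big((I+y)^{-1}-(I+y)^\sharp\big)^\circ,\qquad\delta\sigma=\delta z=0,\qquad\Tr(\rho u)=g^{-1}(\sigma-z)g.\]
\end{lemma}

\begin{proof}
The linear parts of $g-1,\sigma,y,\nu$ are $\frac1m\Tr x,\Tr\rho,x^\circ,\rho^\circ$, which proves the first claim. From $u=(I+y)g$ we get $u^{-1}=g^{-1}(I+y)^{-1}$ and $u^\sharp=g^{-1}(I+y)^\sharp$, which gives $\delta\nu$. Since $\Tr y=0$,
\[\sigma=\Tr(g\rho)+\Tr(y\nu),\qquad g\Tr(\rho u)g^{-1}=\Tr(g\rho)+\Tr(\nu y)=\sigma-z.\]
Both of these elements are cycles by \eqref{syz}.
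\end{proof}

The elements attached in this way to the $i$-th block will carry the subscript $i$.

\begin{thm}\label{thm:minimal}
Let $Q$ be any strictly positive matrix. The minimal model of $C(A_u(Q))$ consists of $Z_Q$ in degree $1$, $sl_Q(d)$ in degree $2$ and, if $Q$ is scalar, $\C$ in degree $3$. Its only non-zero operations are
\[m_k(X_1,\dots,X_k)=(-1)^k\big(X_1^\circ\cdots X_k^\circ-X_k^\circ\cdots X_1^\circ\big)^\circ,\qquad X_1,\dots,X_k\in Z_Q,\]
and, if $Q$ is scalar, $m_2(X,Y)=-m_2(Y,X)=\Tr(XY)$ for $X\in Z_Q$, $Y\in sl_Q(d)$.
\end{thm}

\begin{proof}
If $Q$ is scalar, take $Q=I$. Then $\delta w_1=\sigma$, and $w=w_1-gw_2g^{-1}$ satisfies $\delta w=z$. Cancel the pair $w_1,\sigma$. The generators $g-1,y,\nu,w$ remain.

Otherwise let $q_1,\dots,q_n$ be the distinct eigenvalues of $Q$. Then
\[\delta w_1=\sum_iq_i\sigma_i,\qquad\delta w_2=\sum_iq_i^{-1}g_i^{-1}(\sigma_i-z_i)g_i.\]
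Since $q_1^2\neq q_2^2$, these two elements can replace the generators $\sigma_1,\sigma_2$. Cancel them against $w_1,w_2$. What remains is generated by all $g_i-1,y_i,\nu_i$ and the cycles $\sigma_3,\dots,\sigma_n$.

In both cases the linear parts of the remaining generators of degrees $0$ and $1$ are linear coordinates on $Z_Q$ and $sl_Q(d)$. Transposing
\[\delta\nu_i=\sum_{k\geq2}(-1)^k\big(y_i^k-y_i^{\bu k}\big)^\circ\]
and, in the first case, $\delta w=\Tr(y\nu-\nu y)$ gives the stated operations.
\end{proof}

\section{Formality}

In this section $F\in GL_d(\C)$ is arbitrary, with the blocks $F_1,\dots,F_n$ as above. We have to decide when a change of generators removes all the higher operations.

\subsection*{The formal cases}
Blocks of size two are treated by the usual calculus of potentials, as in \cite{DWZ} and \cite{KY}.

\begin{lemma}\label{two}
Let $m=2$ in Lemma \ref{gauge}. The dg algebra generated by $y$ and $\nu$ has a system of generators in which both the differential and the element $z$ are homogeneous quadratic.
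\end{lemma}

\begin{proof}
Choose a basis $T_1,T_2,T_3$ of $sl(2)$ with $\Tr(T_aT_b)=\delta_{ab}$. In this proof subscripts denote coordinates: $y=\sum y_aT_a$ and $\nu=\sum\nu_aT_a$. Then $z=\sum_a[y_a,\nu_a]$. Let $\partial_a$ be the cyclic derivative, which sends a word to the sum of the words $p''p'$ over all its factorisations $p'y_ap''$. We have
\[\delta\nu_a=\partial_aW,\qquad\text{where }W=\Tr\log(I+y)-\Tr\log(I+y^t).\]
Write $\sim$ for equality modulo the closed span of commutators. The series $W$ vanishes when the variables commute. It begins with a cubic term $W_3$, equivalent to a non-zero multiple of $y_1[y_2,y_3]$. Thus the $\partial_aW_3$ generate the commutator ideal.

Suppose that $W\sim W_3+W_k+\cdots$, with $W_k$ of length $k\geq4$ and the dots denoting longer terms. Then $W_k$ lies in the commutator ideal, so $W_k\sim\sum_ap_a\,\partial_aW_3$ with $p_a$ of length $k-2$. Passing to the generators $y_a+p_a$ removes $W_k$ and otherwise changes only longer terms. These substitutions converge to generators $\tilde y_a$ with $W\sim W_3(\tilde y)$.

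Express each $y_a$ as a series in the $\tilde y_b$, and put $\tilde\nu_b=\sum_a\tilde\partial_b(y_a\nu_a)$, where $\tilde\partial_b$ is the cyclic derivative in $\tilde y_b$. The linear part of $\tilde\nu_b$ is $\nu_b$. By the chain rule $\delta\tilde\nu_b=\tilde\partial_bW=\tilde\partial_bW_3(\tilde y)$, which is quadratic. For every word $p$ in the $\tilde y_b$, the sum $\sum_b[\tilde y_b,\tilde\partial_b(p\nu_a)]$ telescopes to $[p,\nu_a]$. Hence $z=\sum_b[\tilde y_b,\tilde\nu_b]$.
\end{proof}

\begin{prop}\label{suff}
If each $F_i$ is a single Jordan block or a scalar $2\times2$ matrix, then $C(A(F))$ is formal.
\end{prop}

\begin{proof}
It suffices to find a model whose differential is homogeneous quadratic. If $F$ is scalar, this follows from Lemma \ref{two} and the equality $\delta w=z$ in the proof of Theorem \ref{thm:minimal}.

Suppose next that $F^2$ is scalar and $F$ is not. We may assume that $F=I\oplus(-I)$, with blocks of size at most $2$. Then
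\[\delta w_1=\sigma_1-\sigma_2,\qquad\delta w_2=g_1^{-1}(\sigma_1-z_1)g_1-g_2^{-1}(\sigma_2-z_2)g_2.\]
Put $g=g_1g_2^{-1}$, $\sigma=g^{-1}(\sigma_1-z_1)$ and $w=g_2w_2g_2^{-1}-w_1$. Then $\delta\sigma=0$ and
\[\delta w=[\sigma,g-1]-z_1+z_2.\]
After cancelling $w_1,\delta w_1$ we are left with the generators $g-1,g_2-1,y_i,\nu_i,\sigma,w$. Lemma \ref{two} makes the differential quadratic; in a block of size one, $y_i,\nu_i,z_i$ are zero.

Suppose finally that $F^2$ is not scalar. The algebra $\Lambda(E'_F)$ is the completed free product of the algebras $\Lambda_i$ with the generators $x_i=u_i-I$ and the relations $u_i^{-1}=F_iu_i^\sharp F_i^{-1}$. If $F_i$ is scalar of size $2$, then $\Lambda_i$ has a homogeneous quadratic presentation by Lemmas \ref{gauge} and \ref{two}. If $F_i$ is a Jordan block of size $m$, then $Z_{F_i}$ is commutative, with a basis $X_1,\dots,X_m$. So $\Lambda_i$ has $m$ topological generators, and $x_i\mapsto\sum_at_aX_a$ maps it onto $\C\langle\langle t_1,\dots,t_m\rangle\rangle$. Hence $\Lambda_i$ is free.

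Altogether $\Lambda(E_F')\simeq T/J$, where $T$ is a power series algebra with maximal ideal $\mathfrak m$, and $J$ is the closed ideal generated by a space $P$ of homogeneous quadratic elements. Let $\Omega$ be the dual of a minimal model. Since $H^m=0$ for $m\geq3$, its generators have degrees $0$ and $1$. The isomorphism $\Omega_0/\delta\Omega_1\simeq T/J$ lifts to an isomorphism $\Omega_0\simeq T$, as neither ideal contains elements with non-zero linear part. So we may assume that
\[\delta\Omega_1=J=P\oplus(\mathfrak mJ+J\mathfrak m).\]
For each generator $\xi$ of degree $1$ there is then $\xi'\in\mathfrak m\Omega_1+\Omega_1\mathfrak m$ with $\delta(\xi-\xi')\in P$. The elements $\xi-\xi'$ are the required new generators.
\end{proof}

\subsection*{Two obstructions and the main result}
By Theorem \ref{thm:model}, the cup product of $X,X'\in Z_F$ is $[X,X']+N_F$. Let $\mathcal U$ be the algebra $\Lambda$ of the cohomology ring. It is the power series algebra on $Z_F^*$ modulo the bilinear forms which factor through this product. If $C(A(F))$ is formal, there is a quasi-isomorphism from the cohomology ring to $E_F'$ which induces the identity in cohomology. It yields an isomorphism
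\begin{equation}\label{iso}
\Lambda(E_F)\simeq\Lambda(E'_F)\simeq\mathcal U,
\end{equation}
under which the linear part of $u$ is the canonical element of $Z_F\ot Z_F^*$.

The first obstruction is modelled on the tangent cone formula of Dimca, Papadima and Suciu (\cite{DPS}).

\begin{prop}\label{jordan}
If $C(A(F))$ is formal, then each $F_i$ is a single Jordan block or a scalar matrix.
\end{prop}

\begin{proof}
Take $F$ in Jordan form. Let $L=\C[[s]]$ and $G=I+sG_0$, where $G_0$ acts on the Jordan blocks by pairwise different scalars. As $r(G)=0$, there is a homomorphism $\chi:\Lambda(E_F)\to L$ with $\chi(u)=G$. We compute in two ways the rank of the $L$-module of continuous linear maps $\eta:\Lambda(E_F)\to L$ with $\eta(ab)=\chi(a)\eta(b)+\eta(a)\e(b)$.

Such a map is given by $V=\eta(u)\in M_d(L)$, subject only to
\[0=\eta(r(u))=-G^{-1}V+FVG^{-1}F^{-1}.\]
This says that $V$ commutes with $FG$. Over the fraction field of $L$, the matrix $FG$ has one Jordan block for each eigenvalue. So the rank is $d$.

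Now use \eqref{iso}. The values of $\chi$ and $\eta$ on the generators of $\mathcal U$ are elements $X,X'\in Z_F\ot L$, and the only condition on $X'$ is $[X,X']\in N_F\ot L$. The Jacobson radical of $Z_F$ is orthogonal to $Z_F$ for the trace form, so it lies in $N_F$. The quotient of $Z_F$ by its radical is $\bigoplus_jM_{\mu_j}$, where the $\mu_j$ are the multiplicities of the different Jordan blocks of $F$. Taking the commutator with a fixed $\mu\times\mu$ matrix is a map of rank at most $\mu^2-\mu$. Therefore
\[\dim Z_F-d\leq\sum_j\mu_j(\mu_j-1).\]
The left side is the sum of $\min(a,b)$ over all ordered pairs of distinct Jordan blocks with a common eigenvalue, where $a,b$ are their sizes. The right side is the number of such pairs with $a=b$. Hence $a=b=1$ for every such pair.
\end{proof}

The second obstruction comes from the term of length five in the potential $W$. It is in the spirit of the quasi-homogeneity criterion of Hua and Zhou (\cite{HZ}).

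\begin{prop}\label{three}
If some $F_i$ is a scalar matrix of size $m\geq3$, then $C(A(F))$ is not formal.
\end{prop}

\begin{proof}
Let $\mathcal B$ be the power series algebra on the entries of a $3\times3$ matrix $b$, modulo the relations $b^2=b\bu b$. It is graded by word length. By Lemma A.2 it has a continuous trace $\tau$ with
\begin{equation}\label{nonzero}
\tau\big(\Tr(b^5)-\Tr(b^{\bu5})\big)\neq0.
\end{equation}
The relations of $\mathcal B$ span the bilinear forms on $M_3$ which factor through the commutator. So restriction of multilinear forms to a corner $M_3\subset M_m\subset Z_F$ defines a homomorphism $\mathcal U\to\mathcal B$.

Assume formality. By \eqref{iso}, the image of the block $u_i$ is a matrix $u=I+b+\cdots$ in $M_m(\mathcal B)$ with $u^{-1}=u^\sharp$; here $b$ is padded with zeros. Put
\[\beta=\tfrac12(u-u^{-1})=b+\beta_2+\beta_3+\cdots,\qquad\omega=\tfrac12(u+u^{-1})-I,\]
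where $\beta_k$ has length $k$. The identity $\beta^2=2\omega+\omega^2$ holds for both matrix products. It shows that $\omega=\frac12b^2+\cdots$ and that $\{\beta,\beta\}=\{\omega,\omega\}$, where
\[\{x,y\}=xy+yx-x\bu y-y\bu x.\]
The components of length $2$, $3$ and $4$ of the last equality are
\[\{b,b\}=0,\qquad\{b,\beta_2\}=0,\qquad2\{b,\beta_3\}+\{\beta_2,\beta_2\}=\tfrac12(b^4-b^{\bu4}).\]
We have $\tau\Tr(x\bu y)=\tau\Tr(yx)=\tau\Tr(xy)$, so $\tau\circ\Tr$ is a trace for both products. Hence the trilinear form $\Phi(x,y,z)=\tau\Tr(\{x,y\}z)$ is symmetric, and
\begin{align*}
\tfrac12\tau\big(\Tr(b^5)-\Tr(b^{\bu5})\big)&=2\Phi(b,\beta_3,b)+\Phi(\beta_2,\beta_2,b)\\
&=2\Phi(b,b,\beta_3)+\Phi(b,\beta_2,\beta_2)=0.
\end{align*}
This contradicts \eqref{nonzero}.
\end{proof}

The next result, with Theorems \ref{thm:cup} and \ref{thm:minimal}, completes the proof of the theorem announced in the introduction.

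\begin{thm}\label{thm:formal}
Let $d\geq2$ and $F\in GL_d(\C)$. The algebra of cochains of $A(F)$, and likewise that of $H(F)$, is formal if and only if each eigenvalue of $F$ has geometric multiplicity one or algebraic multiplicity two. In particular the algebra of cochains of $U_Q^+$ is formal if and only if all eigenspaces of $Q$ have dimension at most two.
\end{thm}

\begin{proof}
The condition says that each $F_i$ is a single Jordan block or a scalar $2\times2$ matrix. It is sufficient by Proposition \ref{suff}, and necessary by Propositions \ref{jordan} and \ref{three}. It is invariant under $F\mapsto F^{-t}$, so it applies equally to $H(F)$.
\end{proof}

\begin{remark}
By Theorem \ref{thm:minimal}, the quasi-isomorphism type of $C(A_u(Q))$ depends only on the multiplicities $(d_1,\dots,d_n)$. All products of classes of degree one in our model take values in $\bigoplus_isl(d_i)$. For $n\geq3$ this subspace has codimension $n-2$ in $H^2(U_Q^+)$, and a complement is spanned by classes from Proposition \ref{index}.
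\end{remark}

\section*{Appendix}

The first lemma is known for generic $F$, and so for all $Q$, by \cite[Theorem B]{BFGKT}. We prove it in order to avoid any assumption on $F$ in Sections 4 and 5. Rewriting systems of the kind used here appear in \cite{Bi07}, \cite{Bi26} and \cite{Man}.

\begin{lemAone}
For every $F\in GL_d(\C)$, $d\geq2$, we have $\dim H^2(A(F))=\dim Z_F-\kappa$, $\dim H^3(A(F))=2-\kappa$, and $H^m(A(F))=0$ for $m\geq4$.
\end{lemAone}

\begin{proof}
Take $F$ upper triangular. Use as generators the entries of $x=u-I$ and $y=v-I$, and let $V$ be the vector space with this basis. Order the letters so that among the $x_{ij}$, and among the $y_{ij}$, a larger value of $j-i$ gives a larger letter. Order words by length and then lexicographically. The leading letter of $y^F_{ij}$ is $y_{ij}$.

In the tensor algebra of $V$, let $e_k=xyx\cdots$ and $f_k=yxy\cdots$ be the alternating products with $k$ factors. Let $e'_k,f'_k$ be the corresponding $\bu$-products of $x$ and $y^F$. The defining relations are the entries of $e_2+e_1+f_1$ and $f_2+e_1+f_1$, and of their primed versions. For $k\geq2$, the leading word of the $(i,j)$ entry alternates between $x$ and $y$, and has the indices
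\[(i,d)(d,d)\cdots(d,d)(d,j)\ \text{ for }e_k,f_k,\qquad(1,j)(1,1)\cdots(1,1)(i,1)\ \text{ for }e'_k,f'_k.\]
For $k\geq3$ these $4d^2$ words are distinct. For $k=2$ only $x_{1d}y_{d1}$ and $y_{1d}x_{d1}$ occur twice. By \eqref{tr},
\[\Tr\big(F(e_2-f_2')\big)=0=\Tr\big(F^{-1}(f_2-e_2')\big),\tag{$*$}\]
and the same dependencies hold between the relations. We may thus discard the $(d,d)$ entries of the two primed relations. The other $4d^2-2$ relations have distinct leading words.

Since $d\neq1$, a word of length $k$ has all its subwords of length two among these leading words exactly when it is one of the words displayed above. For $k=3$ these are the overlap ambiguities. They are resolved by the entries of the identity $(uv-I)u=u(vu-I)$ and of its three analogues: apart from the two overlapping terms, every term there has a smaller leading word. By the diamond lemma (\cite{Ber}), the relations form a Gr\"obner basis.

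Let $P\subset V\ot V$ be spanned by the quadratic parts of the relations. The associated graded algebra of $A(F)$ for the length filtration is then the quadratic algebra with relations $P$. It has a PBW basis, so it is Koszul. By Priddy's theorems (\cite[Theorems 4.3 and 5.3]{Pri}), the spaces
\[\mathcal K_1=V,\qquad\mathcal K_k=\bigcap_{i+j=k-2}V^{\ot i}\ot P\ot V^{\ot j}\subset K^{\ot k}\]
form a subcomplex of the normalised bar complex with the same homology. This homology is predual to $H^k(A(F))$.

The entries of $e_k,f_k,e_k',f_k'$ lie in $\mathcal K_k$. They span it, because the leading word of any non-zero element of $\mathcal K_k$ is one of those displayed above. In $A(F)$ we have $xy=yx=-x-y$. So for $k\geq2$ the bar differential telescopes to
\[e_k\mapsto f_{k-1}+(-1)^ke_{k-1},\qquad f_k\mapsto e_{k-1}+(-1)^kf_{k-1},\]
and the same holds for the primed matrices up to the factor $(-1)^k$.

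Let $\tilde{\mathcal K}$ be the complex given by these formulas, with all $4d^2$ entries regarded as independent in each degree $k\geq1$. Its homology lies in degree $1$ and has dimension $2d^2$. The kernel $\mathcal N$ of $\tilde{\mathcal K}\to\mathcal K$ has dimension $2d^2$ in degree $1$, is spanned by the two expressions in $(*)$ in degree $2$, and vanishes in higher degrees. These two expressions are mapped to $\Tr(F^{\pm1}(e_1+f_1-e_1'-f_1'))$, so the differential of $\mathcal N$ has rank $\kappa$. The long exact sequence gives $H_k(\mathcal K)\simeq H_{k-1}(\mathcal N)$ for $k\geq3$, and $\dim H_2(\mathcal K)=\dim H_1(\mathcal K)-\kappa$. As $H^1(A(F))\simeq Z_F$, the lemma follows.
\end{proof}

\begin{lemAtwo}
The graded algebra generated by the entries of a $3\times3$ matrix $b$ with the relations $b^2=b\bu b$ has a trace $\tau$, supported in length five, such that $\tau(\Tr(b^5)-\Tr(b^{\bu5}))=2$.
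\end{lemAtwo}

\begin{proof}
Identify the elements of length $k$ of the free algebra with $k$-linear forms on $M_3$. We use the fundamental theorems of invariant theory (\cite{Pro}). The conjugation invariant forms are spanned by the forms $T_\sigma$, $\sigma\in S_k$, where $T_\sigma$ is the product of $\Tr(X_{i_1}\cdots X_{i_p})$ over the cycles $(i_1\dots i_p)$ of $\sigma$. For $k=5$ the kernel of $\sigma\mapsto T_\sigma$ is the ideal of $\C S_5$ generated by the antisymmetriser of $S_4$. This ideal is spanned by the elements
\[\sum_{\sigma(i)=j}\operatorname{sgn}(\sigma)\,\sigma,\qquad1\leq i,j\leq5.\]

Define $\tau$ on $S_5$ to be zero outside the $5$-cycles. To a cycle $(i_1\dots i_5)$ attach the cyclic sequence of its steps $i_{k+1}-i_k$, taken modulo $5$ in $\{\pm1,\pm2\}$. Put
\[\tau=1\ \text{ for }(1,1,1,1,1),\ (1,1,2,-1,2),\ (-1,-2,-1,2,2),\qquad\tau=-3\ \text{ for }(2,2,2,2,2).\]
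This covers $1+5+5+1$ cycles. The other twelve are their inverses, and we put $\tau(\sigma^{-1})=-\tau(\sigma)$. By construction $\tau$ is invariant under conjugation by $(1\,2\,3\,4\,5)$. Reading off the steps gives
\[\begin{array}{c|rrrrrr}
ijk&345&354&435&453&534&543\\\hline
\tau(1\,2\,i\,j\,k)&1&1&1&-1&-1&-1\\
\tau(2\,1\,i\,j\,k)&1&1&1&-1&-1&-1
\end{array}\]
\[\begin{array}{c|rrrrrr}
ijk&245&254&425&452&524&542\\\hline
\tau(1\,3\,i\,j\,k)&1&1&-1&1&-3&1
\end{array}\]
Each row sums to zero. By rotation and inversion, $\sum_{\sigma(i)=j}\tau(\sigma)=0$ for all $i\neq j$, and for $i=j$ this is trivial. All $5$-cycles are even, so $\tau$ descends to the invariant forms. Extend it to all $5$-linear forms by first averaging over conjugation by $U(3)$, and by zero in other lengths. Rotation invariance makes $\tau$ a trace on the free algebra.

The part of length five of the ideal of relations is spanned by rotations of forms
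\[\psi([X_1,X_2],X_3,X_4,X_5).\]
To evaluate $\tau$ on such a form we may average, and so assume that $\psi=T_\sigma$ with $\sigma\in S_4$. If $\sigma$ is a $4$-cycle, the value is zero because the two rows of the first table agree. Otherwise no $5$-cycle occurs, and the value is again zero. Thus $\tau$ passes to the quotient.

Finally $\Tr(b^5)=T_{(1\,2\,3\,4\,5)}$ and $\Tr(b^{\bu5})=T_{(5\,4\,3\,2\,1)}$, and $\tau$ takes on these the values $1$ and $-1$.
\end{proof}

\end{document}
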